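\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{The Monitoring Edge-Geodetic Set Problem Is Label-Cover-Hard on Planar Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{\megset Is Label-Cover-Hard on Planar Graphs}
\authorrunning{Claude}
\Copyright{Claude}

\usepackage{xspace}

\newcommand{\classP}{\ensuremath{\mathsf{P}}\xspace}
\newcommand{\classNP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\classDTIME}{\ensuremath{\mathsf{DTIME}}\xspace}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\megset}{\textnormal{\textsc{MEG-Set}}\xspace}
\newcommand{\geoset}{\textnormal{\textsc{Geodetic Set}}\xspace}
\newcommand{\labelcover}{\textnormal{\textsc{Label Cover}}\xspace}
\newcommand{\meg}{\operatorname{meg}}
\newcommand{\geo}{\operatorname{geo}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}

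\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
In the \emph{Monitoring Edge-Geodetic Set} problem (\megset) one looks for the fewest vertices of an $n$-vertex graph such that deleting any edge increases the distance between two of them. Bil\`o, Colli, and Leucci recently proved that the problem is as hard to approximate as \labelcover on general graphs, and that it is \classNP-hard to solve exactly on planar graphs. For planar graphs, even a polynomial-time approximation scheme remained possible.

We prove that \labelcover hardness holds on planar graphs, and in fact on induced subgraphs of the square grid with maximum degree $3$. On these graphs, for all constants $c>0$ and $\varepsilon\in(0,1)$, \megset is \classNP-hard to approximate within $\log^c n$, and it has no polynomial-time $2^{\log^{1-\varepsilon}n}$-approximation unless $\classNP\subseteq\classDTIME(n^{\polylog n})$. The same bounds hold for the classical \geoset problem, for which the known bounds were logarithmic even on general graphs.

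As a consequence, if $\classP\neq\classNP$, then \megset has a polylogarithmic approximation on a minor-closed class of graphs exactly when that class has bounded treewidth.
\end{abstract}

\section{Introduction}

Two vertices of a connected undirected graph $G$ \emph{monitor} an edge if that edge lies on every shortest path between them. A set of vertices is a \emph{monitoring edge-geodetic set} if each edge is monitored by two of its members, and \megset is the problem of finding a smallest such set. Foucaud, Narayanan, and Ramasubramony Sulochana~\cite{FNS23} proposed it as a model of fault detection: the chosen vertices are probes, and a failed link must show up as a change in some probe-to-probe distance.

Two very different kinds of approximability are known for this problem. On graphs of bounded treewidth it can be approximated within $O(\log^{3/2}n)$~\cite{BCFL25}. On general graphs, Bil\`o, Colli, and Leucci~\cite{BCL26} gave an $O(n^{1/3}\log^{2/3}n)$-approximation and ruled out a ratio of $2^{\log^{1-\varepsilon}n}$, unless $\classNP\subseteq\classDTIME(n^{\polylog n})$. It was not known which of the two cases planar graphs resemble. They admit an $O(n^{1/4}\sqrt{\log n})$-approximation~\cite{BCFL25}, while the only lower bound was the \classNP-hardness of finding an exact solution~\cite{BCL26}. Many covering problems have approximation schemes on planar graphs, so one could hope for a much better algorithm.

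\subparagraph*{Our results.}
We show that planar graphs behave like general graphs. Our main result (\Cref{thm:main}) is a deterministic polynomial-time reduction from \labelcover to \megset that turns a gap of $\Delta$ into a gap of $\Omega(\sqrt{\Delta})$. The graphs it produces are induced subgraphs of the square grid with maximum degree $3$. Hence, on these graphs, \megset has no polynomial-time approximation within
\begin{itemize}
  \item $\log^c n$, for any constant $c$, unless $\classP=\classNP$;
  \item $2^{\log^{1-\varepsilon}n}$, for any constant $\varepsilon\in(0,1)$, unless $\classNP\subseteq\classDTIME(n^{\polylog n})$;
  \item $n^{c}$, for some constant $c>0$, if the Projection Games Conjecture holds and $\classP\ne\classNP$.
\end{itemize}
Both hardness theorems of~\cite{BCL26} are special cases of these statements.

The reduction has a stronger soundness property than \megset requires. A \emph{geodetic set} is a set of vertices such that each vertex of the graph lies on \emph{some} shortest path between two of its members. Satisfiable instances are mapped to graphs with a small monitoring edge-geodetic set, and instances of low value to graphs that do not even have a small geodetic set. The three bounds therefore also hold for \geoset, the problem of finding a smallest geodetic set, and for its edge and strong-edge variants.

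Together with the algorithm of~\cite{BCFL25}, our result determines all classes closed under topological minors on which \megset has a polylogarithmic approximation: if $\classP\neq\classNP$, they are the classes of bounded treewidth (\Cref{thm:dichotomy}). We do not determine the best polynomial ratio achievable on planar graphs.

\subparagraph*{Related work.}
Haslegrave~\cite{Has23} proved that \megset is \classNP-hard. Bil\`o, Colli, Forlizzi, and Leucci~\cite{BCFL25} proved a logarithmic inapproximability bound and \classNP-hardness on $1$-apex graphs, and designed the separator-based algorithms mentioned above. The work closest to ours is~\cite{BCL26}. Its reduction from \labelcover joins labels to constraints by private paths and adds a shortcut for each forbidden pair of labels. These paths cannot simply be drawn in the plane, since every crossing would create new routes.

\geoset goes back to Harary, Loukakis, and Tsouros~\cite{HLT93}. It is \classNP-hard on subcubic subgraphs of the grid~\cite{CDFGLR20}, and it has an $O(n^{1/3}\log n)$-approximation on general graphs~\cite{CFGGR20}. The strongest inapproximability bounds that we know of in the literature are logarithmic, and concern non-planar graphs~\cite{CFGGR20,DIT21}. The relations between monitoring edge-geodetic sets and the variants of geodetic sets are studied in~\cite{FMMSST25}.

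Our proof borrows several ideas. From~\cite{BCL26} we take the plan of having one special edge per constraint and of replicating the instance in a square array, so that few extra probes monitor all other edges. Straight lines serve as unique shortest paths in the lower bounds of Coppersmith and Elkin~\cite{CE06}. Measuring the length of a path by the lines that it crosses is a discrete form of Crofton's formula. The rounding in \Cref{lem:segments} is the usual one for \textsc{Min-Rep}~\cite{Kor01}, and the problem of \Cref{sec:segments} is a geometric case of set cover with pairs~\cite{HS05}. The new ingredients are an encoding of arbitrary constraints by concurrent segments, and a planar junction whose special edge can be used only by matching pairs of labels.

\subparagraph*{Paper organization.}
\Cref{sec:preliminaries} fixes notation and states the hardness results that we start from. \Cref{sec:segments} reduces \labelcover to a problem about segments in the plane, and \Cref{sec:arrangement} turns the segments into a weighted planar graph. \Cref{sec:inapproximability} removes the weights and proves the inapproximability bounds. \Cref{sec:dichotomy} derives the classification of graph classes.

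\section{Preliminaries}
\label{sec:preliminaries}

We write $[q]=\{0,\dots,q-1\}$. Points of the plane have coordinates $(X,Y)$, and we call $Y$ the \emph{height} of the point. The definition of monitoring applies unchanged to graphs with positive edge weights. A \emph{grid graph} is a finite induced subgraph of the infinite square grid.

For a connected graph $G$ with at least one edge, $\meg(G)$ and $\geo(G)$ denote the minimum sizes of a monitoring edge-geodetic set and of a geodetic set. A set of vertices is \emph{edge-geodetic} if the shortest paths between its members cover all edges. It is \emph{strong edge-geodetic} if one shortest path per pair suffices for this. Each of the properties ``monitoring edge-geodetic'', ``strong edge-geodetic'', ``edge-geodetic'', and ``geodetic'' implies the next. Thus, all four optima lie between $\geo(G)$ and $\meg(G)$.

\subparagraph*{Label Cover.}
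An instance $\mathcal{I}$ consists of a bipartite multigraph $(U\cup W,E)$ without isolated vertices, a label set $[q]$, and a relation in $[q]\times[q]$ for each edge. A labeling $\phi\colon U\cup W\to[q]$ satisfies an edge $(u,w)$ if $(\phi(u),\phi(w))$ belongs to its relation. The \emph{value} $\val(\mathcal{I})$ is the largest fraction of edges that one labeling satisfies, and the \emph{size} of $\mathcal{I}$ is $N=|E|+q$. We write $d(v)$ for the degree of $v$, counting parallel edges.

\begin{theorem}
\label{thm:label-cover}
Consider the task of distinguishing $\val(\mathcal{I})=1$ from $\val(\mathcal{I})\le s$.
\begin{enumerate}
  \item[(i)] For every constant $c>0$, the task is \classNP-hard for $s=\log^{-c}N$~\cite{DS14,MR10}.
  \item[(ii)] For every constant $\delta\in(0,1)$, the task has no polynomial-time algorithm for $s=2^{-\log^{1-\delta}N}$, unless $\classNP\subseteq\classDTIME(n^{\polylog n})$~\cite{ALMSS98,Raz98}.
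  \item[(iii)] If the Projection Games Conjecture~\cite{Mos15} holds, then the task is \classNP-hard for $s=N^{-c}$ and some constant $c>0$.
\end{enumerate}
\end{theorem}

We assume throughout that all edges between $u$ and $w$ carry the same nonempty relation $R_{u,w}$.\footnote{Replacing the relations of parallel edges by their intersection preserves value $1$ and never increases the value. An empty relation certifies that the value is less than $1$.} In particular, a random labeling shows that $\val(\mathcal{I})\ge 1/q^2$.

\section{From \labelcover to Segments in the Plane}
\label{sec:segments}

A \emph{segment system} is a finite nonempty set $\mathcal{S}$ of segments with rational endpoints, each joining the line $X=-1$ to the line $X=1$. The endpoints are called \emph{sites} and the midpoints are called \emph{targets}. Many segments can have the same target.

A set $Z$ of points \emph{covers} a target $e$ if it contains both endpoints of a segment through $e$. A point \emph{touches} $e$ if it is not a site and it lies on the supporting line of a segment through $e$. We call $Z$ a \emph{cover} if it covers all targets. We call it a \emph{weak cover} if each target is covered by $Z$ or touched by a point of $Z$. Weak covers will account for probes placed at arbitrary vertices of our final graph.

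We want to represent labels by sites and constraints by targets. This requires the segments of all the pairs allowed by a constraint to have a common midpoint. We achieve this by giving each label many sites, and choosing among them so that the contribution of the other label cancels.

\subparagraph*{The construction.}
Given $\mathcal{I}$, let $Q=32q^2|E|$, $m=Q|E|$, and $B=10q^2m$. Partition $[m]$ into sets $I_u$ of size $Q\,d(u)$, for $u\in U$. Partition it a second time into sets $J_w$ of size $Q\,d(w)$, for $w\in W$. For $i,j\in[m]$, $a,b\in[q]$, and $s,t\in[2q]$, define the points
\[
  x(i,a,s)=\big(-1,\ 4q^2i+2qa+s\big),
  \qquad
  y(j,b,t)=\big(1,\ B^{j+1}+2qt+q-1-b\big).
\]
These points are distinct, and their coordinates have polynomially many bits.

For all adjacent $u\in U$ and $w\in W$, all $i\in I_u$ and $j\in J_w$, all $c,c'\in[q]$, and all $(a,b)\in R_{u,w}$, the system $\mathcal{S}$ contains the segment
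\[
  \text{from}\quad x(i,\,a,\,c+b)\quad\text{to}\quad y(j,\,b,\,c'+q-1-a).
\]
The heights of its endpoints add up to
\[
  B^{j+1}+4q^2i+2q(c'+q-1)+(c+q-1).
\]
This number does not depend on $(a,b)$. It determines $(i,j,c,c')$, because the last term is less than $2q$, the last two terms sum to less than $4q^2$, and the last three sum to less than $B$. Thus, each tuple $(i,j,c,c')$ has its own target $e(i,j,c,c')$, and the segments through it correspond to the pairs in $R_{u,w}$.

\begin{lemma}
\label{lem:multiplicity}
Every point touches at most $4q^2$ targets.
\end{lemma}
\begin{proof}
Let $z$ be a point that is not a site. Distinct supporting lines through $z$ have distinct left sites and distinct right sites. Suppose that three of them have right sites with first indices $j_1>j_2>j_3$. Let $p_1,p_2,p_3$ be the heights of their left sites, and let $y_1,y_2,y_3$ be those of their right sites. Since the lines are concurrent,
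\[
  \frac{y_1-y_2}{y_2-y_3}=\frac{p_1-p_2}{p_2-p_3}.
\]
The $p_i$ are distinct elements of $[4q^2m]$, so the right-hand side is less than $4q^2m$. On the other hand, $y_1-y_2\ge(B-2)B^{j_2+1}$ and $0<y_2-y_3\le 2B^{j_2+1}$. Hence the left-hand side is at least $(B-2)/2\ge4q^2m$, a contradiction.

The lines through $z$ therefore use at most two values of $j$. There are $2q^2$ points $y(j,b,t)$ for each value, and each line contains one target.
\end{proof}

\begin{lemma}
\label{lem:segments}
Let $k=4qm$. If $\val(\mathcal{I})=1$, then $\mathcal{S}$ has a cover of size at most $k$. In any case, every weak cover of $\mathcal{S}$ has size at least $k/\big(3\sqrt{\val(\mathcal{I})}\big)$.
\end{lemma}
\begin{proof}
If $\phi$ satisfies all edges, take the points $x(i,\phi(u),s)$ with $i\in I_u$ and the points $y(j,\phi(w),t)$ with $j\in J_w$, for all $u,w,s,t$. These $4qm$ points form a cover.

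Now let $Z$ be a weak cover of size $\alpha k$. It suffices to prove that $\val(\mathcal{I})\ge1/(8\alpha^2)$. This is immediate if $\alpha>q$, so assume $\alpha\le q$. By \Cref{lem:multiplicity}, the number of targets touched by points of $Z$ is at most $4q^2\cdot q\cdot4qm=q^2Q^2/2$. Each adjacent pair $(u,w)$ has $q^2Q^2d(u)d(w)$ targets, so $Z$ covers at least half of them.

For $u\in U$ and $a\in[q]$, let $\rho_u(a)$ be the number of points $x(i,a,s)\in Z$ with $i\in I_u$, divided by $qQ\,d(u)$. Define $\rho_w(b)$ in the same way for $w\in W$, and let $\rho_v=\sum_a\rho_v(a)$. Then
\begin{equation}
\label{eq:mass}
  \sum_{(u,w)\in E}(\rho_u+\rho_w)=\sum_{v\in U\cup W}d(v)\rho_v\le\frac{|Z|}{qQ}=4\alpha|E|.
\end{equation}

Pick a uniformly random target $e(i,j,c,c')$ of $(u,w)$, and fix $(a,b)\in R_{u,w}$. The point $x(i,a,c+b)$ is in $Z$ with probability at most $\rho_u(a)$. The point $y(j,b,c'+q-1-a)$ is in $Z$ with probability at most $\rho_w(b)$. These events are independent, as they depend on $(i,c)$ and on $(j,c')$, respectively. The union bound gives
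\[
  \sum_{(a,b)\in R_{u,w}}\rho_u(a)\rho_w(b)\ge\frac12 .
\]
In particular, all $\rho_v$ are positive. Label each $v$ independently, choosing $a$ with probability $\rho_v(a)/\rho_v$. An edge $(u,w)$ is satisfied with probability at least $1/(2\rho_u\rho_w)\ge2/(\rho_u+\rho_w)^2$. By convexity and \eqref{eq:mass}, the expected fraction of satisfied edges is at least $2/(4\alpha)^2=1/(8\alpha^2)$.
\end{proof}

\section{From Segments to a Weighted Planar Graph}
\label{sec:arrangement}

In this section $\mathcal{S}$ is an arbitrary segment system. We build a weighted plane graph $H$ from an arrangement of lines, with weights that make every line a unique shortest path. Probes at the ends of the lines then monitor all edges except for one \emph{special} edge $t_e$ per target $e$.

Each segment through $e$ is replaced by two parallel \emph{lanes}, one through each of its endpoints, and $t_e$ is the cheapest place to change lane. Further lines keep all other shortest paths away from $t_e$. They do so by exploiting the fact that a shortest path cannot leave a line and later return to it.

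All coordinates are rational functions of a parameter $\eta>0$. Each statement is meant for all sufficiently small $\eta$, and asymptotic notation refers to $\eta\to0$ with $\mathcal{S}$ fixed. The degrees and coefficient lengths of these functions are polynomial in the size of $\mathcal{S}$, and two of them can be compared by examining the lowest-order terms. Hence, the graph can be computed exactly in polynomial time.

\subparagraph*{The lines of a target.}
Let $r^*$ be the maximum number of segments through a target, and set
\[
  \omega_\nu=\eta^{\,6r^*+2-2\nu}\quad(0\le\nu\le3r^*),
  \qquad
  \xi=\eta^{\,6r^*+3}.
\]
Thus $\omega_\nu=\eta^2\omega_{\nu+1}$, all $\omega_\nu$ are at most $\eta^2$, and $\xi=o(\omega_0)$.

Consider a target $e=(0,Y_e)$ with segments $S_1,\dots,S_r$ of slopes $\theta_1>\dots>\theta_r$. The \emph{lines of $e$} are listed below, where $j$ ranges over $1,\dots,r$. The line with slope $\theta$ and \emph{offset} $o$ is $Y=Y_e+o+\theta X$.

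\begin{center}
\begin{tabular}{llll}
\hline
Line & Level & Slope & Offset\\
\hline
stopper & $0$ & $\theta_1+1$ & $-\omega_0$\\
lane $\ell_j^+$ & $3j-2$ & $\theta_j+\omega_{3j-2}$ & $+\omega_{3j-2}$\\
lane $\ell_j^-$ & $3j-2$ & $\theta_j+\omega_{3j-2}$ & $-\omega_{3j-2}$\\
guard $\gamma_j^+$ & $3j-1$ & $\theta_j-\eta$ & $+\omega_{3j-1}$\\
guard $\gamma_j^-$ & $3j$ & $\theta_j-2\eta$ & $-\omega_{3j}$\\
\hline
\end{tabular}
\end{center}

A line is \emph{upper} or \emph{lower} according to the sign of its offset. As the level grows, slopes decrease and offsets grow in absolute value. The lane $\ell_j^+$ contains the left endpoint of $S_j$, and $\ell_j^-$ contains its right endpoint.

As $\eta\to0$, the four lines with index $j$ converge to the supporting line of $S_j$. The stopper converges to another line through $e$. Fix a rational $\Lambda\in(1,2)$ such that no two distinct limit lines, over all targets, meet at $X=\pm\Lambda$. We will use four vertical lines: the two \emph{spines} $\sigma_1\colon X=-\xi$ and $\sigma_2\colon X=\xi$, and the two \emph{barriers} $X=\pm\Lambda$.

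\subparagraph*{The copies.}
Let $h\ge5$ be the total number of lines of all targets. Choose an integer $\Gamma$ such that they all satisfy $|Y|\le\Gamma/3$ for $|X|\le2$. Put $X_0=-3$, $X_1=5h+2$, and $K=h^2$. We make $K$ copies of the lines, sites, and targets. Copy $(i,i')\in\{1,\dots,h\}^2$ is their image under the shear
\[
  (X,Y)\mapsto\big(X,\ Y+\Gamma i\,(X_1-X)+\Gamma i'(X-X_0)\big).
\]
The \emph{band} of a copy is the image of the box $[-2,2]\times[-\Gamma/3,\Gamma/3]$. For $|X|\le2$ we have $X_1-X\ge5h$ and $1\le X-X_0\le5$, so the shifts of two different copies differ by at least $\Gamma$. Hence the bands are disjoint and at distance $\Omega(1)$ from each other.

At $X=X_0$ the shift depends only on $i$, and at $X=X_1$ it depends only on $i'$. If we cut all $Kh$ lines to the range $X_0\le X\le X_1$, they therefore have at most $2h^2=2K$ distinct ends.

A shear fixes every vertical line and preserves parallelism and vertical order. We always describe a copy in the coordinates of the original. In these coordinates, a point $z$ of its band has a limit $z^\circ$ as $\eta\to0$.

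\begin{lemma}
\label{lem:crossings}
No two non-vertical lines cross in the strip $|X|\le\xi$. Moreover, the following hold for each target $e$ of each copy, where ``first'' refers to the crossings with non-vertical lines, starting from $X=0$.
\begin{enumerate}
  \item[(a)] To the right, a lower line of $e$ of level $\nu$ first crosses the upper line of $e$ with the least level greater than $\nu$, if there is one.
  \item[(b)] To the left, an upper line of $e$ of level $\nu$ first crosses the lower line of $e$ with the least level greater than $\nu$, if there is one.
  \item[(c)] To the right, an upper line of $e$ first crosses the stopper of $e$.
  \item[(d)] From bottom to top, the lines $\ell_j^-,\ell_j^+,\gamma_j^+,\gamma_j^-$ are consecutive on the left barrier, and the lines $\gamma_j^-,\gamma_j^+,\ell_j^-,\ell_j^+$ are consecutive on the right barrier. No other non-vertical line contains any of these eight points.
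\end{enumerate}
\end{lemma}
\begin{proof}
Take a line of $e$ with level $\nu$, slope $\theta$, and offset $o$, and one of smaller level with slope $\theta'$ and offset $o'$. We have $\eta\le\theta'-\theta=O(1)$ and $|o'|\le\eta^2|o|$. The lines cross at
\[
  X=\frac{o-o'}{\theta'-\theta}.
\]
This number has the sign of $o$, and its absolute value is between $\Omega(\omega_\nu)$ and $O(\omega_\nu/\eta)$. Say that the crossing has level $\nu$. Since $\omega_\nu/\eta=o(\omega_{\nu+1})$, crossings of smaller level are closer to $X=0$. All of them are within $o(1)$ of $e$ and outside the strip $|X|\le\xi$. Lines of other targets or other copies stay at distance $\Omega(1)$ from $e$, and lines of equal level are parallel. This proves the first claim.

By the sign of $X$, the lines of $e$ that a lower line crosses on the right are exactly the upper lines of greater level. This gives (a), and (b) is symmetric.

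An upper line of level $\nu$ crosses every line of smaller level on the right, at $X=(1+o(1))\,\omega_\nu/(\theta'-\theta)$. The slope of the stopper exceeds all the other slopes by at least $1-o(1)$, and all slopes are bounded. So the crossing with the stopper comes first, which proves (c).

Finally, at $X=\pm\Lambda$, the heights of the lanes above the supporting line of $S_j$ are $O(\eta^2)$. The heights of $\gamma_j^+$ and $\gamma_j^-$ above it are $-\eta X+O(\eta^2)$ and $-2\eta X+O(\eta^2)$. All other non-vertical lines are at distance $\Omega(1)$, by the choice of $\Lambda$. This proves (d).
\end{proof}

\subparagraph*{The graph $H$.}
Let $\mathcal{L}$ consist of the $Kh$ non-vertical lines, cut to $X_0\le X\le X_1$, and of the four vertical lines, cut slightly beyond their highest and lowest crossings. The vertices of $H$ are the ends and the crossings of these lines, the sites of all copies, and the points
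\[
  a_e=(-\xi,Y_e)\in\sigma_1,\qquad b_e=(\xi,Y_e)\in\sigma_2
\]
for each target $e$ of each copy. The edges join consecutive vertices along each line. In addition, we add the special edges $t_e=(a_e,b_e)$. Since $\xi=o(\omega_0)$, no non-vertical line meets a special edge. Thus $H$ is a connected plane graph, and it has no vertex strictly between the spines.

For $\lambda\in\mathcal{L}$ and a vertex $v$, let $\sgn_\lambda(v)\in\{-1,0,1\}$ indicate the side of the full line $\lambda$ on which $v$ lies. No edge has ends of opposite signs, so a path can change side only by visiting a vertex of $\lambda$. For an edge $f=(u,v)$, define
\[
  \chi(f)=\sum_{\lambda\in\mathcal{L}}|\sgn_\lambda(u)-\sgn_\lambda(v)|.
\]
We have $\chi(f)\ge1$: a special edge has $\chi(f)=2$, and any other edge has an end at which a second line crosses it.

The \emph{caps} of a target with $r$ segments are the two edges of $\gamma_r^+$ and $\gamma_r^-$ that lie between the spines. These guards are the outermost lines of the target. We give each edge a \emph{discount}:
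\begin{itemize}
  \item caps and edges of the barriers have discount $2$;
  \item special edges have discount $1$;
  \item all other edges have discount $0$.
\end{itemize}
The weight $\wt(f)$ is $(2|E(H)|+1)\,\chi(f)$ minus the discount of $f$. It is a positive integer of polynomial magnitude. The discount of a path is the sum of the discounts of its edges.

Call a path \emph{monotone} if, for every $\lambda\in\mathcal{L}$, the sequence of signs along it is non-increasing or non-decreasing. A path along a single line is monotone.

\begin{lemma}
\label{lem:monotone}
If two vertices are joined by a monotone path, then the shortest paths between them are the monotone paths of maximum discount. In particular, the unique shortest path between two vertices of a line $\lambda\in\mathcal{L}$ runs along $\lambda$.
\end{lemma}
\begin{proof}
The sum of $\chi$ over a path from $u$ to $v$ is at least $\sum_\lambda|\sgn_\lambda(u)-\sgn_\lambda(v)|$, with equality exactly for monotone paths. An excess of one adds $2|E(H)|+1$ to the weight, which is more than the discount of any path. This proves the first statement. A monotone path between two vertices of $\lambda$ has $\sgn_\lambda=0$ throughout, which gives the second.
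\end{proof}

The next two lemmas relate shortest paths in $H$ to covers of $\mathcal{S}$. The first shows that the endpoints of a segment monitor the special edge of its target. The second shows that there is essentially no other way for a shortest path to use this edge.

\begin{lemma}
\label{lem:completeness}
If $\mathcal{S}$ has a cover of size $k$, then $H$ has a monitoring edge-geodetic set of size at most $K(k+3)$ that contains all ends of the lines in $\mathcal{L}$.
\end{lemma}
\begin{proof}
Take the at most $2K+8\le3K$ ends of the lines, together with all copies of the sites in the cover. By \Cref{lem:monotone}, the ends of a line monitor all of its edges. It remains to show that, in each copy, the endpoints $x\in\ell_j^+$ and $y\in\ell_j^-$ of a segment $S_j$ through $e$ monitor $t_e$.

Let $\pi$ be the following path. Its \emph{left part} runs from $x$ along $\ell_j^+$ to $\sigma_1$. Its \emph{middle part} goes down $\sigma_1$ to $a_e$, across $t_e$, and down $\sigma_2$ to $\ell_j^-$. Its \emph{right part} runs along $\ell_j^-$ to $y$. We check that the signs of each line $\lambda$ are monotone along $\pi$. This is clear for the vertical lines and for $\ell_j^\pm$.

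Suppose that $\lambda$ is a line of $e$ of level less than $3j-2$. Then $\lambda$ passes between the two lanes at the spines and has a larger slope. So the left part is above $\lambda$, the right part is below $\lambda$, and the middle part crosses $\lambda$ once.

Any other line $\lambda$ has a constant sign on the middle part. On the left and right parts, the height of $\pi$ above $\lambda$ is an affine function of $X$. The two functions have the same slope, because the lanes are parallel. Hence, the signs are monotone along all of $\pi$.

Thus $\pi$ is monotone and has discount $1$. By \Cref{lem:monotone}, every shortest path from $x$ to $y$ is monotone and contains an edge with positive discount. A monotone path from $x$ to $y$ stays strictly between the barriers, and in the closed strip between $\ell_j^-$ and $\ell_j^+$. The only edge with positive discount in this region is $t_e$.
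\end{proof}

\begin{lemma}
\label{lem:soundness}
Let $P$ be a shortest path between two vertices $z,z'$ of $H$, and suppose that $P$ contains the special edge $t_e$ of some copy. Then one of the following holds.
\begin{enumerate}
  \item[(i)] One of $z,z'$ lies in the band of that copy and has limit $e$.
  \item[(ii)] Both $z$ and $z'$ lie in the band of that copy. Their limits lie on the supporting line of one segment through $e$, one with $X\le0$ and the other with $X\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient $P$ so that it traverses $t_e$ from $a_e$ to $b_e$. The edge $t_e$ belongs to no line of $\mathcal{L}$. Therefore, \Cref{lem:monotone} implies:
\begin{equation}
\label{eq:once}
  \text{no line of $\mathcal{L}$ contains a vertex of $P$ on each side of $t_e$.}
\end{equation}
Here, $a_e$ counts as being before $t_e$, and $b_e$ as being after it.

We will also use the following observation. Suppose that an edge $f$ along some line joins two other lines $\mu$ and $\mu'$, and that no further line passes through an end of $f$. Let $P'$ consist of $f$ and of a path along $\mu'$ that does not meet $\mu$. Then $P'$ is monotone. Indeed, only $\sgn_\mu$ and $\sgn_{\mu'}$ change across $f$, and both are constant on the rest of $P'$. We call $P'$ an \emph{elbow}. If $f$ is a cap or a barrier edge, the elbow has discount at least $2$. By \Cref{lem:monotone}, it then cannot have the same ends as a subpath of $P$ of discount $1$.

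\emph{The path stays between the caps.}
By \Cref{lem:monotone}, the vertices of $P$ on $\sigma_1$ form a subpath from some vertex $p$ to $a_e$. Those on $\sigma_2$ form a subpath from $b_e$ to some vertex $p'$. Suppose that the first subpath contains an end $v$ of a cap of $e$. The part of $P$ from $v$ to $b_e$ has discount $1$, and it has the same ends as the elbow that crosses the cap and then follows $\sigma_2$. This is impossible. The same argument applies to $\sigma_2$, so $p$ and $p'$ lie strictly between the caps of $e$.

In particular, $p^\circ=(p')^\circ=e$, and (i) holds if $P$ starts at $p$ or ends at $p'$. Assume from now on that it does neither. Then $P$ arrives at $p$ along a line $\lambda$ of $e$, and it leaves $p'$ along a line $\lambda'$ of $e$. By \eqref{eq:once} applied to the spines, it arrives from the left and leaves to the right.

Between $p$ and $a_e$, the path visits every line of $e$ whose offset lies between $0$ and that of $\lambda$, including $\lambda$. Between $b_e$ and $p'$, it visits the corresponding lines for $\lambda'$.

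\emph{The lines $\lambda$ and $\lambda'$ are the lanes of one segment.}
If they are both upper or both lower, then $P$ visits the one with the smaller level on both spines, contradicting \eqref{eq:once}. If $\lambda$ is lower and $\lambda'$ is upper, then $P$ visits the stopper on $\sigma_1$. By \Cref{lem:crossings}(c), the vertex after $p'$ also lies on the stopper, again contradicting \eqref{eq:once}.

So $\lambda$ is upper and $\lambda'$ is lower. Suppose that $\lambda$ has the greater level. By \Cref{lem:crossings}(a), the vertex after $p'$ lies on an upper line of $e$ whose level is at most that of $\lambda$. The path has already visited this line on $\sigma_1$, which contradicts \eqref{eq:once}. Symmetrically, \Cref{lem:crossings}(b) shows that $\lambda'$ does not have the greater level. Hence $\lambda=\ell_j^+$ and $\lambda'=\ell_j^-$ for some $j$.

\emph{The path is confined to two thin wedges.}
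Let $P^-$ be the part of $P$ that ends at $p$, and let $P^+$ be the part that starts at $p'$. They lie in $X\le-\xi$ and in $X\ge\xi$, respectively. By \Cref{lem:crossings}(a) and (b), the vertex after $p'$ lies on $\gamma_j^+$, and the vertex $p''$ before $p$ lies on $\gamma_j^-$.

By \eqref{eq:once}, $P^-$ avoids $\ell_j^-$ and $\gamma_j^+$. Since $p$ is strictly above the first of these lines and strictly below the second, so is all of $P^-$. Likewise, $P^+$ avoids $\ell_j^+$ and $\gamma_j^-$, so it is strictly below $\ell_j^+$ and strictly above $\gamma_j^-$.

\emph{The path does not reach a barrier.}
Suppose that $P^-$ meets the left barrier, and let $v$ be its last vertex there. By \Cref{lem:crossings}(d), $v\in\ell_j^+$. The part of $P$ from $v$ to $p'$ has discount $1$, since $t_e$ is its only discounted edge. It has the same ends as the elbow that goes down one barrier edge and then follows $\ell_j^-$. This is impossible.

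Suppose that $P^+$ meets the right barrier, and let $v$ be its first vertex there. By \Cref{lem:crossings}(d), either $v\in\ell_j^-$ or $v\in\gamma_j^+$. In the first case, consider the elbow from $p$ that follows $\ell_j^+$ and then goes down one barrier edge. In the second case, consider the path from $p''$ that follows $\gamma_j^-$ and then goes up one barrier edge. This is also an elbow: $\gamma_j^+$ is above $p''$ and has a larger slope than $\gamma_j^-$, so the two guards do not meet to the right of $p''$. In both cases, the part of $P$ with the same ends as the elbow has discount $1$, which is impossible.

Hence, $P^-$ and $P^+$ lie in their wedges and satisfy $|X|<\Lambda$. All four lines bounding the wedges converge to the supporting line of $S_j$, so (ii) holds.
\end{proof}

Say that a set $Z\subseteq V(H)$ \emph{reaches} an edge if that edge has an end in $Z$ or lies on a shortest path between two vertices of $Z$.

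\begin{corollary}
\label{cor:weak-cover}
If $Z\subseteq V(H)$ reaches all special edges, then $\mathcal{S}$ has a weak cover of size at most $|Z|/K$.
\end{corollary}
\begin{proof}
The $K$ bands are disjoint, so one of them contains at most $|Z|/K$ vertices of $Z$. Let $Z^\circ$ be the set of their limits, and let $e$ be a target of that copy. If $t_e$ has an end in $Z$, or if case (i) of \Cref{lem:soundness} applies, then $e\in Z^\circ$, and the point $e$ touches the target $e$. In case (ii), either one of the two limits is not a site and hence touches $e$, or the two limits are the endpoints of a segment through $e$.
\end{proof}

\section{Inapproximability of \megset on Planar Graphs}
\label{sec:inapproximability}

We now turn $H$ into an unweighted grid graph $G$ of maximum degree $3$. \Cref{lem:soundness} concerns every shortest path, so it is enough to ensure that shortest paths of $G$ correspond to shortest paths of $H$. We do not need to preserve ties.

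First, replace each vertex $v$ of degree $d\ge4$ by a path $T_v$ with $d$ nodes. The $i$-th node inherits the $i$-th edge in the cyclic order around $v$. For all other vertices, let $T_v$ consist of $v$ alone. The resulting graph is planar and has maximum degree $3$. In polynomial time we can draw it in a grid of polynomial area, with the edges drawn as internally disjoint grid paths~\cite{TT89,Val81}.

Let $D$ be the total length of this drawing, and let $w^*$ be the maximum weight in $H$. Set $s=48Dw^*$ and $L=2sD$, and scale the drawing by $s$.

Next, we lengthen the drawing of each edge $f$ of $H$ to exactly $L\cdot\wt(f)$. Choose a piece of it of length $s$ that is the image of one grid edge. On the middle third of this piece, place $s/12$ \emph{teeth} at mutual distance $2$. A tooth of height $t\le s/4$ replaces two consecutive grid edges by the other three sides of a $2\times t$ rectangle. By choosing the heights, we can increase the length by any even number up to $s^2/24=Lw^*$. The current length of $f$ is even and at most $sD<L$, so the required increase is available. The teeth of different pieces are at distance at least $2$ from each other and from the rest of the drawing.

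The points of the final drawing induce a connected grid graph $G$ of maximum degree $3$ and of polynomial size. We keep the name $T_v$ for the path of $G$ that represents $v$. The total length of all these paths is at most $sD<L$.

\begin{lemma}
\label{lem:grid}
If $\mathcal{S}$ has a cover of size $k$, then $\meg(G)\le K(k+3)$. Moreover, $\mathcal{S}$ has a weak cover of size at most $2\geo(G)/K$.
\end{lemma}
\begin{proof}
A simple path of $G$ from $T_u$ to $T_v$ projects to a walk of $H$ from $u$ to $v$. If this walk has weight $w$, the length of the path lies in $[Lw,\,L(w+1))$. Every path of $H$ from $u$ to $v$ can be lifted to join any node of $T_u$ to any node of $T_v$, and the weights are integers. Hence, shortest paths of $G$ between such nodes project to shortest paths of $H$.

For the first claim, take the set given by \Cref{lem:completeness} and replace each of its vertices $v$ by the first node of $T_v$. By the previous paragraph, the new set monitors all edges that represent edges of $H$. Consider now a path $T_v$, where $v$ has degree $d\ge4$. There are two cases.
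\begin{itemize}
  \item The vertex $v$ is a common end of $d$ lines. Then the first node of $T_v$ has been selected, and the unique shortest path representing the $d$-th line traverses all of $T_v$.
  \item The vertex $v$ is a crossing of $d/2$ lines. Then the $i$-th line traverses $T_v$ between nodes $i$ and $i+d/2$. The lines with $i=1$ and $i=d/2$ together traverse all of $T_v$, and each is the unique shortest path between its selected ends.
\end{itemize}
In both cases all edges of $T_v$ are monitored.

For the second claim, let $M$ be a minimum geodetic set of $G$. Define $Z\subseteq V(H)$ as follows. For a vertex of $M$ in $T_v$, add $v$ to $Z$. For a vertex of $M$ in the interior of the path representing an edge $f$, add both ends of $f$. Then $|Z|\le2|M|$.

Consider a special edge $t_e$. If $M$ contains an interior vertex of its path, then $t_e$ has an end in $Z$. Otherwise, some shortest path between two vertices of $M$ contains an interior vertex of that path, and hence traverses all of it. Trim this shortest path to its first and last nodes in $\bigcup_vT_v$. It then projects to a shortest path of $H$ that contains $t_e$ and joins two vertices of $Z$. So $Z$ reaches all special edges, and \Cref{cor:weak-cover} applies.
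\end{proof}

Combining the three steps of the reduction gives our main result.

\begin{theorem}
\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a \labelcover instance $\mathcal{I}$, outputs an integer $\kappa$ and a connected grid graph $G$ of maximum degree $3$ such that:
\begin{enumerate}
  \item[(i)] if $\val(\mathcal{I})=1$, then $\meg(G)\le\kappa$;
  \item[(ii)] in any case, $\meg(G)\ge\geo(G)\ge\kappa/\big(12\sqrt{\val(\mathcal{I})}\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Build the segment system $\mathcal{S}$ of \Cref{sec:segments}, and from it the graphs $H$ and $G$. Let $k\ge4$ be as in \Cref{lem:segments}, and set $\kappa=2Kk$. If $\val(\mathcal{I})=1$, then \Cref{lem:segments,lem:grid} give $\meg(G)\le K(k+3)\le\kappa$. The same lemmas give $2\geo(G)/K\ge k/\big(3\sqrt{\val(\mathcal{I})}\big)$, which is (ii).
\end{proof}

\begin{corollary}
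\label{cor:hardness}
On $n$-vertex grid graphs of maximum degree $3$, neither \megset nor \geoset has a polynomial-time approximation algorithm with ratio
\begin{enumerate}
  \item[(i)] $\log^cn$, for any constant $c>0$, unless $\classP=\classNP$;
  \item[(ii)] $2^{\log^{1-\varepsilon}n}$, for any constant $\varepsilon\in(0,1)$, unless $\classNP\subseteq\classDTIME(n^{\polylog n})$;
  \item[(iii)] $n^{c_0}$, for some constant $c_0>0$, if the Projection Games Conjecture holds and $\classP\neq\classNP$.
\end{enumerate}
The same is true for minimum edge-geodetic and strong edge-geodetic sets.
\end{corollary}
\begin{proof}
Each of the four optima lies between $\geo(G)$ and $\meg(G)$. By \Cref{thm:main}, an $\alpha(n)$-approximation for any of them distinguishes $\val(\mathcal{I})=1$ from $\val(\mathcal{I})\le s$ whenever $12\,\alpha(n)\sqrt{s}<1$. We have $n=N^{O(1)}$. For large $N$, the inequality therefore holds with $s=\log^{-2c-1}N$ in case (i) and with $s=2^{-\log^{1-\varepsilon/2}N}$ in case (ii). In case (iii), it holds for the value of $s$ in \Cref{thm:label-cover}(iii) if $c_0$ is small enough. The claims now follow from \Cref{thm:label-cover}.
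\end{proof}

\section{A Dichotomy for Minor-Closed Classes}
\label{sec:dichotomy}

Bil\`o, Colli, Forlizzi, and Leucci~\cite{BCFL25} proved that \megset has a polynomial-time $O(\log^{3/2}n)$-approximation on every class of graphs of bounded treewidth. Our hard instances are planar and have maximum degree $3$, which lets us prove a converse. It applies to all classes closed under topological minors, and so in particular to all minor-closed classes.

\begin{theorem}
\label{thm:dichotomy}
Assume $\classP\neq\classNP$, and let $\mathcal{G}$ be a class of graphs closed under topological minors. Then \megset has a polynomial-time $(\log n)^{O(1)}$-approximation on $\mathcal{G}$ if and only if $\mathcal{G}$ has bounded treewidth.
\end{theorem}
\begin{proof}
If the treewidth is bounded, use the algorithm of~\cite{BCFL25}. Otherwise, every planar graph is a minor of a member of $\mathcal{G}$, because the graphs that exclude a fixed planar minor have bounded treewidth~\cite{RS86}. A minor of maximum degree $3$ is also a topological minor. Hence $\mathcal{G}$ contains all planar graphs of maximum degree $3$, and \Cref{cor:hardness}(i) applies.
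\end{proof}

\subparagraph*{Generative AI Disclosure.}
This manuscript, including its proofs, was written by an AI system. The proofs have not been refereed or machine-checked.

\end{document}
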